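# Eternal Inflation, Rotating Saddles and the Swampland

Claude

*Autonomous unpublished manuscript*

**Abstract.** The refined de Sitter conjecture allows eternal inflation at a hilltop, but it has been argued that the patches which leave the hilltop are either too small or have too red a spectrum. In this Letter we show that this graceful exit problem affects every single field potential, and that it can be avoided with more fields. For arbitrary swampland constants we construct smooth potentials of three canonical fields which obey the conjecture at every point. They connect a hilltop to a Minkowski vacuum through a prescribed slow-roll stage of any length. The trajectory is straight, and its tachyonic direction rotates too quickly to destabilize it. We prove that it is a nonlinear attractor, that isocurvature modes decay, and that all tree-level adiabatic correlators are those of a single field. With two fields the power spectra can still be reproduced to any accuracy.

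## I. Introduction

Inflation is the standard explanation of the size of our universe and of the fluctuations in the microwave background. It is therefore important to know whether it can be embedded in quantum gravity. The *swampland* criteria are conjectured necessary conditions for such an embedding. The distance conjecture limits the field range [1], and the refined de Sitter conjecture requires a positive potential to be either steep or tachyonic [2–4].

The second option leaves room for *eternal inflation* at a hilltop [5, 6]. Wang, Brandenberger and Heisenberg [7] showed that stochastic inflation on a steep slope conflicts with an entropy bound, and that the hilltop suffers from a *graceful exit problem*. For a cosine potential they found that too few e-foldings follow the eternal phase, unless the energy scale is so low that one is left with a long but strongly red stage. Related obstructions appear in [8, 9].

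The known ways of reconciling the conjecture with observations give up ordinary slow-roll inflation. One can generate the fluctuations with a curvaton, either at a low energy scale or with several inflationary stages [10–12]. One can add dissipation [13], or let the trajectory turn rapidly [14]. The closest model of the last kind is that of [15], which obeys the conjecture globally but needs a curved field space and a very low scale. The flat model in the same paper obeys it only in part of field space. D'Agnolo et al. [16] follow an eternal hilltop with a separate inflationary sector. They find an obstruction to repairing a slow-roll model by adding one spectator, and turn to dissipation.

In this Letter we show that none of these ingredients is needed. We first extend the argument of [7] to general potentials, and find that it rests on the tachyonic direction being nearly constant in time. We then drop this assumption. Our main result is that **any slow-roll stage, in the sense of Section V, occurs as a stable exit from a hilltop in a potential of three canonical fields which obeys the refined de Sitter conjecture everywhere.** Three is the smallest number of fields for which this can be done exactly on a straight trajectory. If the power spectra need only be approximated, the smallest number is two.

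The mechanism is related to the rotating saddle and the Paul trap (see [17]). Floquet stabilization of cosmological hilltops was recently studied by Numasawa and Yamazaki [18], who also comment on the swampland. Their drivers redshift, which limits the number of e-foldings. Our driver is the inflaton itself, and we use the averaged mass rather than the second order Kapitza effect. A mass term whose phase is the inflaton is known from work on particle production [19, 20]. Stable turning trajectories with tachyonic entropy modes are discussed in [21].

## II. Review of the Swampland Criteria

We set the reduced Planck mass to one and consider canonical fields $\Phi$ minimally coupled to gravity. The refined de Sitter conjecture [3] states that, wherever $V>0$,

$$|\nabla V|\ge cV\qquad\text{or}\qquad \min\nabla\nabla V\le -c'V, \tag{1}$$

where "min" denotes the lowest eigenvalue and $c,c'$ are positive constants of order one. Let $W=\ln V$ and $\kappa=c'+c^2$. Since $\nabla\nabla V/V=\nabla\nabla W+\nabla W\,\nabla W$, condition (1) holds at any point where

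$$e\cdot\nabla\nabla W\cdot e\le-\kappa\quad\text{for some unit vector } e. \tag{2}$$

Primes on dynamical variables denote derivatives with respect to the e-folding number $N$, and subscripts denote other derivatives. The exact homogeneous equations are

$$\Phi''+g\,(\Phi'+\nabla W)=0,\qquad g=3-\epsilon,\qquad \epsilon=\tfrac12|\Phi'|^2,\qquad V=gH^2. \tag{3}$$

A single field solution can be specified by its speed $\phi'=q(\phi)$ [22]. Then $H_\phi=-qH/2$, and the potential is $U=g_0H^2$ with $g_0=3-q^2/2$. Writing $w=\ln U$ and $\delta=q_\phi=q'/q$, we have

$$w_\phi=-q-\frac{q\delta}{g_0},\qquad w_{\phi\phi}=-\delta-\frac{\delta^2}{g_0}-\frac{q\,\delta_\phi}{g_0}-\frac{q^2\delta^2}{g_0^2}. \tag{4}$$

## III. Stochastic Effects

Near a hilltop $q\simeq\gamma\phi$, and $U\simeq U_0(1-\eta\phi^2/2)$ with $\eta=\gamma+\gamma^2/3$. Condition (1) requires $\gamma\ge\gamma_*$, where

$$\gamma_*+\gamma_*^2/3=c'. \tag{5}$$

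In the stochastic description used in [7], the field obeys $\phi''+3\phi'-3\eta\phi=(3H/2\pi)\,\xi$ with white noise $\xi$. Its variance grows as $e^{2\gamma N}$, so the volume remaining near the top grows as $e^{(3-\gamma)N}$. Inflation is then eternal for $\gamma<3$. The overdamped treatment gives $\eta<3$ [6], and the more conservative value $4/3$ is used in [23]. Our construction allows any $\eta$ slightly above $c'$, so it applies whichever threshold is adopted.

The relative size of the quantum kicks is measured by

$$P=\Big(\frac{H}{2\pi q}\Big)^2, \tag{6}$$

which during slow roll is the curvature power spectrum. A kick $H/2\pi$ changes the horizon entropy $S=8\pi^2/H^2$ by $2/\sqrt P$. This is at most of order one in the eternal region $P\gtrsim1$, and on the outgoing classical trajectory $S'=2\epsilon S>0$. The entropy argument of [7] therefore does not exclude the hilltop, and what remains is the exit.

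## IV. Graceful Exit Problem for General Potentials

Consider first one field, with any potential obeying (1), and the solution which leaves a hilltop. Let $\lambda=-w_\phi$ and $x=\lambda/q$. From (3),

$$\delta=g(x-1),\qquad x'=\lambda_\phi-g\,x(x-1).$$

Put $x_*=1+\gamma_*/3$, so that $3x_*(x_*-1)=c'$. At the top $x\to1+\gamma/3\ge x_*$. If $0<x<x_*$ and $q\le c/x_*$, then $0<\lambda<c$. Condition (1) then gives $\lambda_\phi=\lambda^2-U_{\phi\phi}/U\ge c'$, and hence $x'>0$. Thus $x$ cannot fall below $x_*$, and

$$q'/q\ \ge\ \gamma_*(1-\epsilon/3)\qquad\text{as long as } q\le c/x_* . \tag{7}$$

No slow-roll approximation has been made. The speed grows exponentially, so the number of e-foldings in this range is only logarithmic in $1/H$, and (6) falls at a rate of about $2\gamma_*$ or more. This is the conclusion of [7] for an arbitrary potential.

Now add transverse fields $\chi$, and suppose that the line $\chi=0$ is a trajectory. On it the Hessian is block diagonal, with transverse block $U\,M(\phi)$. During slow roll $|U_\phi|<cU$ and $U_{\phi\phi}>-c'U$, so (1) forces $M$ to have an eigenvalue $\le-c'$. Long wavelength perturbations obey

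$$\chi''+g(\chi'+M\chi)=0. \tag{8}$$

With one transverse field, $\nu=\chi'/\chi$ satisfies $\nu'\ge g(c'-\nu)-\nu^2$. Since $g>2$ during inflation, the inequality $\nu\ge\sqrt{1+2c'}-1$ is preserved. The line is therefore exponentially unstable.

With more fields the instability survives if $M$ changes slowly, say $\|M'\|\le L$. Here we treat $H$ as constant, as in [7], and use a standard logarithmic convexity argument. The variable $z=e^{3N/2}\chi$ obeys $z''=\mathcal Kz$ with $\mathcal K=9/4-3M$. Start along the top eigenvector of $\mathcal K$, in the growing mode. Then $(\ln|z|)'\ge3/2+\gamma_*$ initially, and $\mathcal E=|z'|^2-z\cdot\mathcal Kz$ vanishes initially. We have

$$\mathcal E'\le3L|z|^2,\qquad (\ln|z|)''\ge-\mathcal E/|z|^2,$$

the second by the Cauchy–Schwarz inequality. As long as $(\ln|z|)'\ge3/2$ we have $\int_0^N|z|^2\le|z|^2/3$, and so $(\ln|z|)''\ge-L$. It follows that

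$$\ln\frac{|\chi(N)|}{|\chi(0)|}\ \ge\ \gamma_*N-\tfrac12LN^2\qquad (N\le\gamma_*/L). \tag{9}$$

For $c'=1$ and $L=10^{-2}$, thirty e-foldings amplify a fluctuation by more than $e^{19}$. A stable, straight slow-roll exit thus needs at least two transverse fields and a mass matrix which does not vary slowly.

## V. Rotating Saddles and the Swampland

Let $c,c'>0$ be arbitrary, and choose constants with

$$b\ge3,\qquad b>1+\kappa,\qquad \Omega\ge30b,\qquad \gamma_*<\gamma\le b.$$

By a *slow-roll stage* we mean any smooth function $q$ on a compact interval such that

$$0<q^2<\frac1{6b},\qquad |\delta|<\frac15. \tag{10}$$

Its duration and energy scale are arbitrary.

We first extend the stage smoothly in both directions, shifting the origin of $\phi$ as needed. We take $U$ to be even and describe $\phi\ge0$. A *window* is an interval on which $\delta=b$, of length $\ell=q/\Omega$, with $q$ evaluated at its left end. Across a window $q$ grows by at most a factor $31/30$, and (4) gives $w_{\phi\phi}\le-b$.

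1. Near the origin let $q=\gamma\phi$. Raise $\delta$ monotonically to $b$ and insert an *entry window*. Do this at speeds below that of the stage and with $q^2(1+b/2)^2\le\eta-c'$. By (4), $U_{\phi\phi}\le-c'U$ throughout this part.
2. Join on to the given stage, and after it insert an *exit window*. Let $I$ be the interval from the start of the entry window to the end of the exit window. We can keep $-1/5\le\delta\le b$ and $q^2\le1/(5b)$ on $I$.
3. Beyond $I$, continue $w$ with $w_{\phi\phi}\le-\kappa$ until $w_\phi\le-4c$. From there on keep $|U_\phi|\ge4cU$, ending with $U\propto\sinh^2[2c(\phi-\phi_v)]$. This can be done within as short a distance as we like.

The function $U$ obeys (1) outside $I$. To repair the violation inside $I$ we add two fields $\chi=(\chi_1,\chi_2)$ and set

$$V=U(\phi)\,e^{\frac12\chi\cdot M(\phi)\chi}+\sigma(\phi)\sinh^2(c|\chi|), \tag{11}$$

where $M$ and $\sigma$ are even in $\phi$, and

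$$M=(1-\beta)\,\mathbb 1+\rho\,Q(\theta),\qquad Q(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},\qquad \theta_\phi=\frac\Omega q. \tag{12}$$

The smooth functions $\beta$ and $\rho$ vanish outside $I$. Between the windows $\beta=0$ and $\rho=b$. There $M$ has eigenvalues $1\pm b$, but its average over $\theta$ is the unit matrix.

In the first half of the entry window, $\rho=0$ and $\beta$ rises from $0$ to $b$, being convex as long as $\beta\le1+\kappa$. In the second half, $\rho$ rises from $0$ to $b$ and $\beta=b-\rho$. The exit window is the mirror image. All these slopes can be kept below $5b/(2\ell)$, so that

$$q\|M_\phi\|\le7b\Omega\ \text{ in the windows},\qquad q\|M_\phi\|=b\Omega\ \text{ between them}. \tag{13}$$

The last term in (11) only makes $\chi$ massive in the vacuum. The smooth function $\sigma$ rises from zero to a positive constant inside the steep region of step 3, before $\phi_v$. We take this constant small enough that $|\sigma_\phi|\sinh^2(c^2)\le|U_\phi|/2$.

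We now verify (1) for all $(\phi,\chi)$. There are four cases.

(a) *Outside $I$, before $\sigma$ turns on.* Here $V=Ue^{|\chi|^2/2}$. The ratios $V_\phi/V$ and $V_{\phi\phi}/V$ are those of $U$, so (1) holds.

(b) *Inside $I$, where $\beta+\rho\ge1+\kappa$.* The transverse block of $\nabla\nabla W$ equals $M$ for every $\chi$. It has the eigenvalue $1-\beta-\rho\le-\kappa$, so (2) holds.

(c) *The rest of $I$.* We are in a window, with $\rho=0$ and $\beta$ convex. Hence $W_{\phi\phi}=w_{\phi\phi}-\frac12\beta_{\phi\phi}|\chi|^2\le-b$, and (2) holds.

(d) *Once $\sigma$ has turned on.* Call the two terms of (11) $V_1$ and $V_2$. The radial derivative in $\chi$ is at least $|\chi|V_1+2cV_2$, which is at least $cV$ if $|\chi|\ge c$. If $|\chi|<c$, the bound on $\sigma_\phi$ gives $|V_\phi|\ge2cV_1$. Then $|\nabla V|\ge2c\max(V_1,V_2)\ge cV$.

Thus $V$ is smooth, non-negative and obeys the conjecture everywhere. Its only zeros are the nondegenerate minima $(\pm\phi_v,0)$. At the origin its Hessian is $U_0\,\mathrm{diag}(-\eta,1,1)$, so the eternal phase is that of Section III, and patches leave it along the $\phi$ axis.

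Since $V$ is even in $\chi$, setting $\chi=0$ is a consistent truncation of the full field equations. In particular, $\chi$ cannot appear in a tree diagram without external $\chi$ legs. All tree-level correlators of the curvature perturbation and the graviton are therefore exactly those of the single field potential $U$.

## VI. Stability of the Trajectory

A rotating mass matrix can excite short wavelengths resonantly, so we need an estimate which holds for every wavenumber $k$. Let $\tau$ be conformal time, $\mathcal H=aH$, $p=k/\mathcal H$, $D=M-\mathbb 1$ and $v=a\chi_k$. The transverse modes decouple from the metric perturbations, and up to the end of $I$ they obey

$$v_{\tau\tau}+(\omega^2+g\mathcal H^2D)\,v=0,\qquad \omega^2=k^2+\mathcal H^2. \tag{14}$$

Here we used $a^2V=g\mathcal H^2$ and $a_{\tau\tau}/a=(2-\epsilon)\mathcal H^2$. Because of the exponential form of (11), the $k=0$ equation also holds exactly along every nonlinear homogeneous solution in this region.

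For any real symmetric matrix $\Sigma(N)$, define

$$u=v_\tau+\mathcal H\Sigma v,\qquad R=gD-\Sigma'-(1-\epsilon)\Sigma,\qquad Y=|v|^2+|u|^2/\omega^2.$$

Equation (14) becomes

$$v_\tau=u-\mathcal H\Sigma v,\qquad u_\tau=-\omega^2v+\mathcal H\Sigma u-\mathcal H^2(R+\Sigma^2)v.$$

Since $\omega$ increases during inflation, differentiating $Y$ gives

$$\frac{Y'}Y\le2\|\Sigma\|+\frac{\mathcal H}\omega\big(\|R\|+\|\Sigma\|^2\big). \tag{15}$$

We choose $\Sigma=(3\rho/\Omega)\,Q(\theta-\pi/2)$, whose norm is at most $s=3b/\Omega\le1/10$. Write $\phi'=q(1+y)$, so that $\theta'=\Omega(1+y)$. The large rotating term then cancels in $R$, leaving

$$R=-g\beta\,\mathbb 1-(\epsilon+3y)\rho\,Q(\theta)-\frac{3\rho'}\Omega Q(\theta-\pi/2)-(1-\epsilon)\Sigma.$$

Hence

$$\frac{Y'}Y\le3s+s^2+b(\epsilon+3|y|)+h,\qquad h=3\beta+\frac{3|\rho'|}\Omega. \tag{16}$$

The function $h$ is supported in the windows. For $|y|\le1/18$ each window lasts at most $18/(17\Omega)$ e-foldings, so $\int h\,dN\le4.12\,s$.

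Consider first the quantum fluctuations about the line, where $y=0$. Let $\epsilon_m\le1/(10b)$ be the largest value of $\epsilon$ up to the end of $I$. Each of the two Bunch–Davies mode vectors starts with $Y=1/k$.

While $p\ge\Omega$ we use (15) with $\Sigma=0$. The rate is at most $3b/p$, and it integrates to at most $s/(1-\epsilon_m)$. Switching to the nonzero $\Sigma$ at $p=\Omega$ costs a factor $(1+s/\Omega)^2$, and afterwards we use (16). Together with $h$, these constant factors amount to less than $e^{6s}<2$. Thus for $p\le\Omega$,

$$Y\le\frac2k\Big(\frac\Omega p\Big)^\alpha,\qquad \alpha=\frac{3s+s^2+b\epsilon_m}{1-\epsilon_m}<\frac12.$$

The spectrum, summed over both components, satisfies

$$P_\chi(k)\le8\,\Omega^\alpha\,p^{2-\alpha}\Big(\frac H{2\pi}\Big)^2. \tag{17}$$

Although the Hessian has a tachyonic eigenvalue at every instant, $P_\chi$ is bounded outside the Hubble radius by a multiple of $p^{3/2}$, and so decays exponentially.

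Next we turn to the nonlinear homogeneous problem. Define

$$E=|\chi|^2+|\chi'+\chi+\Sigma\chi|^2,\qquad Z=b\Omega E/q^2,$$

so that $E=Y/a^2$ for $k=0$. From (3) and (4),

$$y'=-Ay-\frac{\delta|\chi'|^2}{2g_0}-\frac g{2q}\,\chi\cdot M_\phi\chi,\qquad A=g+\delta(2+y)\Big(1+\frac{q^2}{2g_0}\Big). \tag{18}$$

Suppose that $|y|$ and $Z$ are both at most $1/(6b)$. Then $|\chi'|^2\le2.21E\le Z/(60b^3)$, which gives $b\epsilon<0.12$ and $A\ge5/2$. Also $(\ln q^2)'=2\delta(1+y)\ge-0.43$. Equation (16) now yields

$$Z'/Z\le-2+(0.31+0.12+0.5)+0.43+h\le-\tfrac12+h.$$

By (13), the last two terms in the equation for $y'$ are bounded by $1.6Z$ between the windows and by $11Z$ inside them. The windows together last less than $0.024$ e-foldings. Integrating over $\Delta N$ e-foldings from initial values $y_0$ and $Z_0$, we find

$$Z\le1.6\,Z_0\,e^{-\Delta N/2},\qquad |y|\le(|y_0|+2Z_0)\,e^{-\Delta N/2}. \tag{19}$$

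If the initial data, taken anywhere in $I$, satisfy

$$|y_0|+2Z_0\le\frac1{7b}, \tag{20}$$

then (19) keeps $|y|$ and $Z$ strictly below $1/(6b)$. By continuity, (19) holds to the end of $I$. The line is therefore a nonlinear attractor, and the basin (20) does not depend on the duration of the stage.

## VII. Graceful Exit with Three Fields

To be concrete, take

$$c=c'=1,\qquad b=3.1,\qquad \Omega=100,\qquad \gamma=0.9.$$

Then $\eta=1.17$, which is below all the thresholds quoted in Section III. Let the stage last 70 e-foldings with $\delta=0.015$. At the pivot, 55 e-foldings before its end, set $q=0.003$ and $P=2.1\times10^{-9}$. The usual slow-roll formulas give

$$n_s\simeq1-2\delta-q^2\simeq0.97,\qquad r\simeq8q^2\simeq7\times10^{-5},\qquad V^{1/4}\simeq3\times10^{15}\,\text{GeV},$$

in agreement with observations [24]. The stage covers $\Delta\phi\simeq0.30$, and the whole path can be made shorter than $0.4$, so the distance conjecture is respected as well. For comparison, (7) allows a single field at this scale at most about 22 e-foldings between $P=1$ and $\epsilon\simeq0.3$.

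Here $\alpha<0.29$. By (17), the transverse power on the pivot scale at the end of the stage is below $10^{-39}(H/2\pi)^2$.

We can also compare the quantum fluctuations with the basin. Start the entry window at $q=0.0022$, so that $P<4\times10^{-9}$ on $I$. A mode with $p\le1$ contributes at most $2Y/a^2$ to $E$. Summing over these modes gives

$$\langle E\rangle\le\frac{16\,\Omega^\alpha}{2-\alpha}\Big(\frac H{2\pi}\Big)^2<36\Big(\frac H{2\pi}\Big)^2 .$$

Thus $\langle Z\rangle<36\,b\Omega P$, which is less than $1/480$ of $1/(15b)$. The value $Z=1/(15b)$ lies inside (20) for $|y|\le0.003$, whereas the fluctuations of $y$ are of order $\sqrt P<10^{-4}$.

As usual in stochastic inflation, we treat the long modes as classical Gaussian variables. A sum of squares of centered Gaussians exceeds $t$ times its mean with probability at most $\sqrt t\,e^{-(t-1)/2}$, for $t>1$. In this linear description, a given patch at a given time has $Z>1/(15b)$ with probability below $e^{-236}$. The entire stage produces only $e^{210}$ Hubble volumes from each initial one. A graceful exit is thus the typical fate of a patch which leaves the eternal region.

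## VIII. Graceful Exit with Two Fields

The two field obstruction of Section IV assumed $U_{\phi\phi}>-c'U$ at every point. It can be evaded by letting the inflaton and one transverse field take turns in being tachyonic.

Call the speed constructed in Section V $\bar q$. Place equally spaced nodes with a small spacing $\Delta$, the first in the interior of the entry window and the last in the interior of the exit window. Let $X$ measure $\phi$ in units of $\Delta$ from the first node, and let $J$ be the set of points within $1/10$ of a node.

Choose smooth functions $D(X)$ and $j(X)$ of period one. We require that $D$ have zero mean, satisfy $D\le-b$ on $J$ and be concave off $J$. We also require $j_X=K$ off $J$, with $K$ a constant. Use (11) with a single field $\chi$ and

$$M=1+D(X),\qquad q=\bar q+\Delta\,j(X). \tag{21}$$

The term $j$ is switched on and off inside the first and last components of $J$. Just outside these components, $D$ is joined to zero concavely over one spacing, within the windows.

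On $J$ we have $W_{\chi\chi}\le1-b<-\kappa$. Between the components of $J$ we have $\delta=\bar\delta+K$ and $\delta_\phi=\bar\delta_\phi$. Hence (4) gives $w_{\phi\phi}\le-\kappa$ for a large $K$ which is independent of $\Delta$. The same inequality holds in the two joining regions, since they lie in the windows. As $D$ is concave in all these regions, $W_{\phi\phi}\le-\kappa$ for every $\chi$. Cases (a) and (d) are unchanged, so (1) again holds everywhere.

The curvature perturbation obeys

$$\zeta'=\frac{\Pi}{a^3Hq^2},\qquad \Pi'=-\frac{a\,k^2q^2}H\,\zeta .$$

No derivative of $q$ appears in this system, and $q\to\bar q$ uniformly as $\Delta\to0$. By continuous dependence on the coefficients, the scalar spectrum converges to that of $\bar q$, uniformly on any compact range of positive $k$. The same argument applies to the tensor spectrum. For $k=0$ the system gives $\zeta'\propto(a^3Hq^2)^{-1}$, so the motion along the line is linearly stable.

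For the transverse modes, take $\Sigma=(\bar g_0/\bar q)\int^\phi D\,d\phi$ in (15). Since $D$ has zero mean, both $\Sigma$ and $R$ are $O(\Delta)$, and therefore

$$P_\chi\le4\,[1+O(\Delta)]\,p^2\Big(\frac H{2\pi}\Big)^2 .$$

Two fields thus give a linearly stable exit whose power spectra are as close as we wish to the prescribed ones. The ripples in $U$ will generate resonant non-Gaussianity [25], which we have not bounded. The three field model has no such ripples.

## IX. Conclusions and Discussion

We have determined how far the graceful exit problem of [7] extends. It holds for every single field potential. On straight slow-roll trajectories it also holds with one transverse field, and with any number of them if their masses vary slowly. It fails in general. With three canonical fields, an eternal hilltop can be followed by any slow-roll stage (10) while the refined de Sitter conjecture holds at every point. The conjecture by itself therefore bounds neither the duration of the exit nor its tilt.

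Our proofs concern the classical homogeneous dynamics, linear fluctuations and tree-level correlators. For loops we have only a power counting estimate. The mass matrix varies on the field scale $f=q/\Omega$, which suggests corrections to the spectrum of relative size $(3b\Omega)^2P$. This is about $2\times10^{-3}$ at the pivot in our example, where the driving frequency $\Omega H$ is about a quarter of the nominal cutoff $4\pi f$. At the observed amplitude, staying below this cutoff restricts our parameter range to $b\lesssim7$. The potentials are tuned, and we do not claim that they arise in string theory.

Finally, we have used the conjecture in its standard form (1). The authors of [7] also consider imposing the slope condition on every rolling field, whatever its Hessian, and this would exclude straight slow roll from the outset. The Hessian alternative in (1) is motivated by the instability which a tachyon is expected to signal [3]. Our examples show that on a rolling background there need be no such instability. If the criterion is meant to forbid long-lived quasi-de Sitter phases, it must constrain the growth rate of perturbations along a trajectory, since the instantaneous Hessian does not control it.
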